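\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\de}{\partial}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\Tail}{Tail}

\title{Local boundedness for nonlocal double phase parabolic equations without iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Prasad and Tewary that variational solutions of nonlocal double phase parabolic equations are locally bounded when $\frac{2N}{N+2s}<p\le q\le p\frac{N+2s}{N}$, together with their estimate. We truncate the solution by multiples of one barrier and integrate one differential inequality. The same computation gives an explicit bound at the endpoint $q=p\frac{N+2s}{N}$, and covers the subcritical range of $p$ under a weaker hypothesis than theirs.
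\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The problem}
This note concerns the equation
\begin{align}\label{maineq}
\de_t u+P.V.\int_{\RR^N}&\frac{|u(x,t)-u(y,t)|^{p-2}(u(x,t)-u(y,t))}{|x-y|^{N+ps}}\nonumber\\
&+a(x,y)\frac{|u(x,t)-u(y,t)|^{q-2}(u(x,t)-u(y,t))}{|x-y|^{N+qs'}}\,dy=0,
\end{align}
where $s,s'\in(0,1)$, $1<p\le q<\infty$, and $a$ is measurable with $0\le a\le M$. Prasad and Tewary~\cite{PT} showed that variational solutions with bounded tails are locally bounded if
\begin{equation}\label{gap}
q\le p_*:=p\,\frac{N+2s}{N}.
\end{equation}
Nothing more is needed in the supercritical case $p_*>2$. In the subcritical case $p_*\le2$, higher integrability of $u$ is assumed.

Their proof derives a Caccioppoli inequality by means of cut-off functions and a hole-filling iteration, and then runs a De Giorgi iteration on shrinking cylinders. A modified iteration treats $q=p_*$, and three more treat the subcritical case.

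We use none of these devices. On one fixed cylinder, let $\Phi$ be a negative power of the distance to the parabolic boundary, and compare $u$ with $\min\{u,k\Phi\}$. Since $\Phi$ blows up, this comparison is already local, and no term has to be reabsorbed. Moreover, the resulting energy inequality has a right hand side that is \emph{linear} in $u$ on $\{u>k\Phi\}$. For a suitable exponent $n$, it is a multiple of the derivative of
\[
Y(k)=\int\Big(\frac uk-\Phi\Big)_+\Phi^{n-1}\,dx\,dt .
\]
The Sobolev and H\"older inequalities then give $-Y'\ge cY^\alpha$ with $\alpha<1$, which forces $Y$ to vanish at a finite level. The supercritical, limit and subcritical cases correspond to three choices of an exponent in the estimate so obtained.

\subsection{Background}
Local boundedness for the fractional $p$-Laplacian is due to Di Castro, Kuusi and Palatucci~\cite{DKP}; Cozzi~\cite{Cozzi} treated minimizers of more general functionals. Parabolic versions were proved in~\cite{Stromqvist,DZZ}. After~\cite{PT}, the assumption on the tail was relaxed for single phase problems in~\cite{KW,BK,KWZ,CN}, a direction that we do not pursue. Other parabolic double phase equations are studied in~\cite{SZ,KO}. All these proofs combine a Caccioppoli inequality with an iteration of De Giorgi or Moser type.

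The ingredients of our argument have precedents. Barriers that blow up at the boundary go back to Keller and Osserman~\cite{Keller,Osserman}. Caffarelli, Chan and Vasseur~\cite{CCV} truncate solutions of nonlocal equations at levels depending on $x$, and Kassmann and Weidner~\cite{KW} at levels depending on $t$, in both cases within an iteration. Obtaining a bound from a differential inequality in the level is a classical device for global estimates~\cite[Chapter~2, Lemma~5.1]{LU}. In interior elliptic regularity, Tilli~\cite{Tilli} replaced iteration by differential inequalities; see also~\cite{Hoeg}. What we add is the observation that the multiples of a singular barrier give a closed differential inequality for the local problem. We have not found this in the literature.

\subsection{Definition}
Let $\Om\subset\RR^N$ be open and bounded, and put $\Om_T=\Om\times(0,T)$. We work with the convex energy
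\[
E(f)=\iint_{\RR^N\times\RR^N}\left(\frac{|f(x)-f(y)|^p}{|x-y|^{N+ps}}+a(x,y)\frac{|f(x)-f(y)|^q}{|x-y|^{N+qs'}}\right)dx\,dy
\]
and with a time-independent datum $u_0\in W^{s,p}(\RR^N)\cap L^2(\Om)$ such that $E(u_0)<\infty$. The following notion originates in~\cite{LT,BDM}. We write it as in~\cite[Section~3]{PTexist}; see also~\cite[Definition~1.1 and Remark~1.3]{PT}.

\begin{definition}
A function $u\in C([0,T];L^2(\Om))$ with $u-u_0\in L^p(0,T;W^{s,p}_0(\Om))$ is a \emph{variational solution} of~\eqref{maineq} if
\begin{align}\label{defvar}
\int_0^TE(u)\,dt\le\int_0^TE(v)\,dt&+\int_{\Om_T}\de_tv\,(v-u)\,dx\,dt\nonumber\\
&+\frac12\|v(0)-u_0\|_{L^2(\Om)}^2-\frac12\|(v-u)(T)\|_{L^2(\Om)}^2
\end{align}
whenever $v\in H^1(0,T;L^2(\Om))$ and $v-u_0\in L^p(0,T;W_0^{s,p}(\Om))$. It has \emph{bounded tails} if
\[
u\in L^\infty(0,T;L^{p-1}_{sp}(\RR^N))\cap L^\infty(0,T;L^{q-1}_{qs'}(\RR^N)).
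\]
\end{definition}

\subsection{Main Results}
In the statements, $Q_{R,R^{sp}}=Q_{R,R^{sp}}(x_0,t_0)\Subset\Om_T$ and $\sigma\in[1/2,1)$ are arbitrary. With $I=(t_0-R^{sp},t_0)$ and the notation of Section~\ref{sec2}, we set
\begin{gather*}
\cT_p=\Tail_{p,s,\infty}(u_+;x_0,R/2,I),\qquad \cT_q=\Tail_{q,s',\infty}(u_+;x_0,R/2,I),\\
\gamma=\frac{sp}{N},\qquad m=\max\{q,2\},\qquad L=N+\max\{ps,qs'\},\qquad \cA=2+R^{sp-qs'}.
\end{gather*}
Note that $p_*=p+2\gamma$. The first result is the main theorem of~\cite{PT}.

\begin{theorem}[Supercritical case]\label{mainthm1}
Assume $p>\frac{2N}{N+2s}$ and~\eqref{gap}. Then every variational solution $u$ with bounded tails is locally bounded in $\Om_T$. If $q<p_*$ and $\delta\in(m,p_*)$, then
\begin{equation}\label{est1}
\esssup_{Q_{\sigma R,\sigma R^{sp}}}u\le\cT_p+\cT_q+\max\Bigg\{1,\;C\tilde{\cB}^{\frac{N\kappa}{\tau(N\kappa+s\delta)}}\cA^{\frac1\tau}\bigg(\fint_{Q_{R,R^{sp}}}u_+^\delta\,dz\bigg)^{\frac{s\delta}{\tau(N\kappa+s\delta)}}\Bigg\}.
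\end{equation}
Here $C=C(N,p,q,s,s',M,\delta)$, $\kappa=1+\frac{2s}{N}$, $\tau=\delta-m$, $\tilde{\cB}=\cB^{(1+\gamma)\delta/p_*}$ and
\[
\cB=\frac1{\sigma^{ps}(1-\sigma)^{N+ps}}+\frac1{\sigma^{qs'}(1-\sigma)^{N+qs'}}+\frac1{(1-\sigma)^q}.
\]
\end{theorem}

\begin{theorem}[Subcritical case]\label{mainthm2}
Assume $p\le\frac{2N}{N+2s}$ and~\eqref{gap}. Let $u$ be a variational solution with bounded tails, and let $u\in L^r_{\rm loc}(\Om_T)$ for some $r>\frac{N(2-p)}{sp}$. Then $u$ is locally bounded in $\Om_T$ and, with $C=C(N,p,q,s,s',M,r,\cA)$,
\begin{equation}\label{est2}
\esssup_{Q_{R/2,(R/2)^{sp}}}u\le\cT_p+\cT_q+\max\Bigg\{1,\;C\bigg(\fint_{Q_{R,R^{sp}}}u_+^r\,dz\bigg)^{\frac{sp}{(r-2)(N+sp)-N(r-p_*)}}\Bigg\}.
\end{equation}
\end{theorem}

Both follow from the next estimate, in which~\eqref{gap} is not assumed.

\begin{theorem}\label{mainthm3}
Let $u$ be a variational solution with bounded tails. Suppose that $u_+\in L^r(Q_{R,R^{sp}})$, where
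\begin{equation}\label{lambda}
r>m\qquad\text{and}\qquad\lambda:=r-m+\frac{p_*-m}{\gamma}>0 .
\end{equation}
Then, with $\Lambda=\cA(1-\sigma)^{-L}$ and $C=C(N,p,q,s,s',M,r)$,
\begin{equation}\label{est3}
\esssup_{Q_{\sigma R,\sigma R^{sp}}}u\le\max\big\{1,\,\cT_p,\,\cT_q,\,(CS)^{1/\lambda}\big\},\qquad S:=\Lambda^{1+\frac1\gamma}\fint_{Q_{R,R^{sp}}}u_+^r\,dz .
\end{equation}
\end{theorem}

\begin{remark}\label{compare}
We compare these statements with Theorems~1.4 and~1.5 of the preprint version of~\cite{PT}.
\begin{itemize}
\item[(a)] Estimate~\eqref{est1} is printed there for $\delta\in(q,p_*)$, and~\eqref{est2} without the maximum with $1$. The proofs there use $\delta>2$ and a level at least $1$, respectively. Remark~\ref{example} shows that the estimates are false without these provisos.
\item[(b)] The dependence of $C$ on $\delta$ in~\eqref{est1}, and on $\cA$ in~\eqref{est2}, also occurs in the proofs in~\cite{PT}. We have absorbed into $C$ a power of $2$ that depends only on $N$ and the exponents.
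\item[(c)] The subcritical theorem of~\cite{PT} requires either a further lower bound on $r$ or an approximation of $u$ by bounded solutions. Theorem~\ref{mainthm2} requires neither.
\end{itemize}
\end{remark}

\subsection{Plan of the paper}
Section~\ref{sec2} fixes the notation and proves three elementary lemmas. Section~\ref{sec3} contains the energy inequality. In Section~\ref{sec4} we deduce Theorem~\ref{mainthm3}, and from it Theorem~\ref{mainthm1} for $q<p_*$. Sections~\ref{sec5} and~\ref{sec6} apply Theorem~\ref{mainthm3} to $q=p_*$ and to the subcritical range.

\section{Preliminaries}\label{sec2}

\subsection{Notations}
\begin{itemize}
\item We write $z=(x,t)$, $dz=dx\,dt$ and $c_\pm=\max\{\pm c,0\}$. The symbol $\fint$ is an average.
\item Cylinders are $Q_{\rho,\theta}=Q_{\rho,\theta}(x_0,t_0)=B_\rho(x_0)\times(t_0-\theta,t_0)$.
\item Constants $C$ may change from line to line. Unless stated otherwise, they depend only on $N,p,q,s,s',M$ and the auxiliary exponents in use, and never on $u$, $R$, $\sigma$ or a level.
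\end{itemize}

\subsection{Function spaces}
The space $W^{s,p}(\RR^N)$ consists of those $f\in L^p(\RR^N)$ for which
\[
[f]^p:=\iint_{\RR^N\times\RR^N}\frac{|f(x)-f(y)|^p}{|x-y|^{N+sp}}\,dx\,dy<\infty,
\]
and $W_0^{s,p}(\Om)=\{f\in W^{s,p}(\RR^N):f=0\text{ outside }\Om\}$. For $g>1$ and $\nu\in(0,1)$, we write $f\in L^{g-1}_{g\nu}(\RR^N)$ if $|f|^{g-1}(1+|x|)^{-N-g\nu}$ is integrable. The quantity
\[
\Tail_{g,\nu,\infty}(f;x_0,\rho,I)=\esssup_{t\in I}\bigg(\rho^{g\nu}\int_{\RR^N\setminus B_\rho(x_0)}\frac{|f(y,t)|^{g-1}}{|y-x_0|^{N+g\nu}}\,dy\bigg)^{\frac1{g-1}}
\]
is finite when $f\in L^\infty(I;L^{g-1}_{g\nu}(\RR^N))$.

\subsection{Auxiliary Results}
The first lemma is the usual parabolic Sobolev inequality; compare~\cite[Lemma~2.3]{DZZ}. The proof is a variant of the pointwise arguments of Savin and Valdinoci~\cite[Lemma~A.1]{SV} and of Brezis (see~\cite[Chapter~15]{Ponce}).

\begin{lemma}\label{sobolev}
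Let $\ell\ge1$ and $f\in L^p(I;W^{s,p}(\RR^N))\cap L^\infty(I;L^\ell(\RR^N))$ for an interval $I$. Then
\[
\int_I\int_{\RR^N}|f|^{p+\ell\gamma}\,dx\,dt\le C\Big(\esssup_{t\in I}\int_{\RR^N}|f|^\ell\,dx\Big)^\gamma\int_I[f]^p\,dt .
\]
\end{lemma}

\begin{proof}
Fix a time at which $F:=\int|f|^\ell\,dx\in(0,\infty)$, and a point $x$ with $f(x)\ne0$. Define $\rho$ by $|B_\rho|=2^{\ell+1}F|f(x)|^{-\ell}$. By Chebyshev's inequality, $|f|\le|f(x)|/2$ on at least half of $B_\rho(x)$. Hence
\[
\int_{\RR^N}\frac{|f(x)-f(y)|^p}{|x-y|^{N+sp}}\,dy\ge\frac{|f(x)|^p}{C\rho^{sp}}\ge\frac{|f(x)|^{p+\ell\gamma}}{CF^\gamma}.
\]
Multiply by $F^\gamma$ and integrate in $x$ and $t$.
\end{proof}

The second lemma puts~\eqref{defvar} in a convenient form. It rests on a standard mollification in time, as used in~\cite{BDM,PTexist}. Its first assertion is a standing assumption in~\cite{PT}, justified there by~\cite{PTexist}.

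\begin{lemma}\label{strong}
A variational solution satisfies $\de_tu\in L^2(\Om_T)$ and $\int_0^TE(u)\,dt<\infty$. For every $\phi\in L^p(0,T;W_0^{s,p}(\Om))\cap L^2(\Om_T)$,
\begin{equation}\label{strongform}
\int_{\Om_T}\phi\,\de_tu\,dz\le\int_0^T\big(E(u-\phi)-E(u)\big)\,dt .
\end{equation}
\end{lemma}

\begin{proof}
The choice $v=u_0$ in~\eqref{defvar} gives $\int_0^TE(u)\,dt\le TE(u_0)$. For $v=u-\phi$ and $h>0$, set
\[
v_h(t)=e^{-t/h}u_0+\frac1h\int_0^te^{(t'-t)/h}v(t')\,dt'.
\]
Then $v_h(0)=u_0$, $h\de_tv_h=v-v_h$, and $v_h\to v$ in $L^2(\Om_T)$ as $h\to0$. Jensen's inequality gives $\int_0^TE(v_h)\,dt\le hE(u_0)+\int_0^TE(v)\,dt$. Since $v_h$ is admissible in~\eqref{defvar},
\begin{equation}\label{moll}
\int_0^T\big(E(u)-E(v)\big)\,dt\le hE(u_0)+\int_{\Om_T}\de_tv_h\,(v_h-u)\,dz-\frac12\|(v_h-u)(T)\|^2_{L^2(\Om)}.
\end{equation}
For $\phi=0$ this yields $\|\de_tu_h\|_{L^2(\Om_T)}^2\le E(u_0)$. Thus $u_h\rightharpoonup u$ in $H^1(0,T;L^2(\Om))$, so $\de_tu\in L^2(\Om_T)$ and $u(0)=u_0$. For general $\phi$, the last two terms of~\eqref{moll} therefore add up to $\int_{\Om_T}\de_tu\,(v_h-u)\,dz$. Letting $h\to0$ gives~\eqref{strongform}.
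\end{proof}

The third lemma is an inequality of the same kind as~\cite[Lemmas~4.1 and~4.2]{Cozzi}.

\begin{lemma}\label{algebra}
For $g>1$, $b>0$ and $c\in\RR$,
\[
|c|^g-|b+c|^g+(b/2)^g\le(g+1)\,c_-^{g-1}\min\{b,c_-\}.
\]
\end{lemma}

\begin{proof}
If $c\ge0$, use $(b+c)^g\ge b^g+c^g$. If $0<c_-\le b/2$, then $b+c\ge b/2$, so the left side is at most $c_-^g$. If $c_->b/2$, add the inequalities $c_-^g-|c_--b|^g\le g\,c_-^{g-1}\min\{b,c_-\}$ and $(b/2)^g\le c_-^{g-1}\min\{b,c_-\}$.
\end{proof}

\section{Energy inequality}\label{sec3}

Let $u$ be a variational solution with bounded tails. The function $u(x_0+Rx,R^{sp}t)$ is a variational solution on the rescaled domain, with a coefficient bounded by $MR^{sp-qs'}$. Tails and averages do not change. Keeping the original value of $\cA$, we may thus assume in the proof of Theorem~\ref{mainthm3} that
\[
x_0=0,\qquad R=1,\qquad I=(t_0-1,t_0),\qquad Q:=B_1\times I\Subset\Om_T,\qquad 0\le a\le M\cA .
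\]
Fix $n>m$. For $(x,t)\in Q$ define
\begin{equation}\label{barrier}
d(x,t)=\min\{1-\sigma,\;1-|x|,\;t-t_0+1\},\qquad\Phi=\Big(\frac{1-\sigma}{d}\Big)^{\frac{L}{n-m}},
\end{equation}
and put $\Phi=+\infty$ outside $Q$. Then $\Phi\ge1$, with equality on $Q_{\sigma,\sigma}$. For $k>0$ let
\[
w_k=(u-k\Phi)_+,\qquad A_k=\{u>k\Phi\}\subset Q,\qquad Z(k)=\int_{A_k}\frac uk\,\Phi^{n-1}\,dz .
\]

\begin{lemma}\label{energy}
If $2k\ge\max\{1,\cT_p,\cT_q\}$, then
\[
\esssup_{t\in I}\int_{\RR^N}w_k^2\,dx+\int_I[w_k]^p\,dt\le C\Lambda k^mZ(k).
\]
\end{lemma}

\begin{proof}
We may assume $Z(k)<\infty$. Write $\psi=k\Phi$, $w=w_k$ and $v=u-w=\min\{u,\psi\}$. Let $G=\cA\,d^{-L}u\,\psi^{m-1}$ on $A_k$ and $G=0$ elsewhere. The exponent in~\eqref{barrier} is chosen so that
\begin{equation}\label{G}
\int_QG\,dz=\Lambda k^mZ(k).
\end{equation}

\emph{The nonlocal terms.} We claim that for almost every $t\in I$, which we suppress in the notation,
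\begin{equation}\label{space}
E(v)+2^{-p}[w]^p\le E(u)+C\int_{B_1}G\,dx .
\end{equation}
Pairs with $w(x)=w(y)$ contribute equally to $E(v)$ and $E(u)$, and nothing to $[w]^p$. For any other pair, name the points so that $b:=w(x)-w(y)>0$, and put $c=v(x)-v(y)$. Then $b+c=u(x)-u(y)$, $(x,t)\in A_k$ and $v(x)=\psi(x)>0$. Consequently
\begin{equation}\label{bc}
b\le u(x),\qquad c_-\le(\psi(y)-\psi(x))_+,\qquad c_-\le u_+(y).
\end{equation}
Apply Lemma~\ref{algebra} to both phases, discarding $(b/2)^q$ and using $0\le a\le M\cA$. This reduces~\eqref{space} to the bound
\begin{equation}\label{kernel}
\int_{\{y:\,w(y)<w(x)\}}\frac{c_-^{g-1}\min\{b,c_-\}}{|x-y|^{N+g\nu}}\,dy\le Cd^{-L}u(x)\psi(x)^{m-1}
\end{equation}
for $(x,t)\in A_k$, $d=d(x,t)$ and $(g,\nu)\in\{(p,s),(q,s')\}$.

If $|x-y|<d/2$, then $y\in B_1$ and $d(y,t)\ge d/2$. By~\eqref{bc} and the mean value theorem, $c_-\le C\psi(x)|x-y|/d$. These $y$ contribute at most
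\[
C\frac{\psi(x)^g}{d^g}\int_{|x-y|<d/2}|x-y|^{g-g\nu-N}\,dy\le Cd^{-g\nu}\psi(x)^g .
\]
Now let $|x-y|\ge d/2$. If $|y|<1/2$, then $1-|y|>1-\sigma$, so $\psi(y)\le\psi(x)$ and $c_-=0$. For the remaining $y$ we use~\eqref{bc} and $|y|\le1+|x-y|\le3|x-y|/d$. They contribute at most
\[
Cd^{-N-g\nu}u(x)\int_{|y|\ge1/2}\frac{u_+(y)^{g-1}}{|y|^{N+g\nu}}\,dy\le Cd^{-N-g\nu}u(x)\,k^{g-1},
\]
because both tails are at most $2k$. Since $d\le1$, $g\le m$ and $1/2\le k\le\psi(x)\le u(x)$, these two bounds give~\eqref{kernel}.

\emph{The time derivative.} For almost every $x\in B_1$, the function $u(x,\cdot)$ is absolutely continuous on $\overline I$ by Lemma~\ref{strong}. The function $\psi(x,\cdot)$ is locally Lipschitz in $I$ and tends to $\infty$ as $t\downarrow t_0-1$, so $w(x,\cdot)$ vanishes near that time. Also $|\de_t\psi|\le C\psi/d$, whence $w|\de_t\psi|\le CG$. From $w\,\de_tu=w\,\de_tw+w\,\de_t\psi$ we obtain, for $t_1\in I$,
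\begin{equation}\label{time}
\frac12\int_{B_1}w(x,t_1)^2\,dx\le\int_{t_0-1}^{t_1}\int_{B_1}w\,\de_tu\,dx\,dt+C\int_QG\,dz .
\end{equation}

Finally, $0\le w\le|u|\chi_Q$, and $\int_I[w]^p\,dt<\infty$ by~\eqref{space}. Hence $\phi=w\chi_{\{t<t_1\}}$ is admissible in~\eqref{strongform}. Combining~\eqref{time}, \eqref{strongform} and~\eqref{space} gives
\[
\frac12\int_{B_1}w(x,t_1)^2\,dx+2^{-p}\int_{t_0-1}^{t_1}[w]^p\,dt\le C\int_QG\,dz .
\]
As $t_1\in I$ is arbitrary, the lemma follows from~\eqref{G}.
\end{proof}

\section{A differential inequality}\label{sec4}

\subsection{Vanishing at a finite level}

\begin{proof}[Proof of Theorem~\ref{mainthm3}]
We may assume $S>0$. The condition $\lambda>0$ says that $m-p_*<\gamma(r-m)$. We can therefore fix $n\in(m,r)$ close to $m$ and $\eta\in(0,\gamma)$ close to $\gamma$ with
\begin{equation}\label{neta}
n-p_*\le\eta(r-n).
\end{equation}
Use this $n$ in~\eqref{barrier}, and set
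\[
Y(k)=\int_{A_k}\frac{w_k}{k}\,\Phi^{n-1}\,dz .
\]
On $A_k$ we have $w_k/k=\int_k^{u/\Phi}u\,\xi^{-2}\,d\xi$, so Fubini's theorem gives
\begin{equation}\label{derivative}
Y(k)=\int_k^\infty Z(\xi)\,\frac{d\xi}{\xi}.
\end{equation}

Let $K\ge\max\{1,\cT_p,\cT_q\}$, $k\in[K/2,K]$ and $X=(2/K)^r\int_Qu_+^r\,dz$. Since $1\le\Phi\le u/k$ on $A_k$,
\begin{equation}\label{trivial}
Y(k)\le Z(k)\le X,\qquad\int_{A_k}\Phi^n\,dz\le Z(k),\qquad\int_{A_k}\Phi^r\,dz\le X .
\end{equation}
Inequality~\eqref{neta} can be written as $(n-1)p_*\le n(p_*-1-\eta)+r\eta$, and $p_*-1-\eta>0$ because $p_*=p+2\gamma$. We apply H\"older's inequality, then Lemma~\ref{sobolev} with $\ell=2$, Lemma~\ref{energy} and~\eqref{trivial}:
\begin{align*}
Y(k)^{p_*}&\le\Big(k^{-p_*}\int_Qw_k^{p_*}\,dz\Big)\Big(\int_{A_k}\Phi^n\,dz\Big)^{p_*-1-\eta}\Big(\int_{A_k}\Phi^r\,dz\Big)^{\eta}\\
&\le C\Lambda^{1+\gamma}K^{m(1+\gamma)-p_*}\,Z(k)^{p_*+\gamma-\eta}\,X^\eta .
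\end{align*}
As $m(1+\gamma)-p_*-r\gamma=-\gamma\lambda$, division by $X^{p_*}$ gives
\begin{equation}\label{ode}
\Big(\frac{Y(k)}{X}\Big)^{p_*}\le C\Big(\frac{S}{K^\lambda}\Big)^\gamma\Big(\frac{Z(k)}{X}\Big)^{p_*+\gamma-\eta}.
\end{equation}

Suppose that $Y(K)>0$. By~\eqref{derivative} and~\eqref{trivial}, the function $y=Y/X$ is absolutely continuous on $[K/2,K]$, takes values in $(0,1]$, and satisfies $-ky'=Z/X$ almost everywhere. With $\alpha=p_*/(p_*+\gamma-\eta)<1$, we deduce from~\eqref{ode} that
\[
\frac1{1-\alpha}\ge\int_{K/2}^K\frac{-y'(k)}{y(k)^\alpha}\,dk\ge\frac{\log2}{C}\Big(\frac{K^\lambda}{S}\Big)^{\gamma\alpha/p_*}.
\]
Thus $Y(K)>0$ implies $K^\lambda\le C_0S$, where $C_0=C_0(N,p,q,s,s',M,r)$. For
\[
K=\max\big\{1,\cT_p,\cT_q,(2C_0S)^{1/\lambda}\big\}
\]
we must therefore have $Y(K)=0$, that is, $u\le K\Phi$ almost everywhere in $Q$. Since $\Phi=1$ on $Q_{\sigma,\sigma}$, this is~\eqref{est3}.
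\end{proof}

The function $-u$ is a variational solution with datum $-u_0$. Hence Theorem~\ref{mainthm3} shows that $u$ is locally bounded as soon as $u\in L^r_{\rm loc}(\Om_T)$ for some $r$ satisfying~\eqref{lambda}. It remains to choose $r$.

\subsection{Boundedness estimate}

\begin{proof}[Proof of Theorem~\ref{mainthm1} for $q<p_*$]
Here $m<p_*$. Lemma~\ref{sobolev} with $\ell=2$, applied to $\zeta u$ for $\zeta\in C_c^\infty(\Om)$, shows that $u\in L^{p_*}_{\rm loc}(\Om_T)$. Any $r=\delta\in(m,p_*)$ satisfies~\eqref{lambda}, so $u$ is locally bounded and~\eqref{est3} holds.

To put the estimate in the form~\eqref{est1}, let
\[
\mu=\frac{\tau(N\kappa+s\delta)}{s\delta}=\tau+\frac{\tau p_*}{\gamma\delta}.
\]
From $\tau\le\tau p_*/\delta\le p_*-m$ we get $\tau(1+1/\gamma)\le\mu\le\lambda$. Therefore
\begin{gather*}
\max\{1,(CS)^{1/\lambda}\}\le\max\{1,(CS)^{1/\mu}\},\\
\cA^{\frac{1+1/\gamma}{\mu}}\le\cA^{\frac1\tau},\qquad(1-\sigma)^{-L\frac{1+1/\gamma}{\mu}}\le\cB^{\frac{1+1/\gamma}{\mu}}=\tilde{\cB}^{\frac{N\kappa}{\tau(N\kappa+s\delta)}},
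\end{gather*}
and~\eqref{est1} follows.
\end{proof}

\section{Limit case}\label{sec5}

When $q=p_*>2$, every $r>p_*$ satisfies~\eqref{lambda}. The fact that $\de_tu\in L^2(\Om_T)$ supplies such an exponent.

\begin{proof}[Proof of Theorem~\ref{mainthm1} for $q=p_*$]
Let $f=\zeta u$ with $\zeta\in C_c^\infty(\Om)$, so that $f\in L^{p_*}(\Om_T)$ as above. Put $\ell=1+p_*/2\in(2,p_*)$. Then $|f|^\ell\in L^1(\Om_T)$ and, by the Cauchy--Schwarz inequality,
\[
\big|\de_t|f|^\ell\big|\le\ell\,|f|^{p_*/2}|\de_tf|\in L^1(\Om_T).
\]
Hence $f\in L^\infty(0,T;L^\ell(\RR^N))$. Lemma~\ref{sobolev} now gives $u\in L^r_{\rm loc}(\Om_T)$ with $r=p+\ell\gamma>p_*$, and Theorem~\ref{mainthm3} applies.
\end{proof}

\begin{remark}
The result of~\cite{PT} for $q=p_*$ is qualitative, whereas~\eqref{est3} is an explicit bound. For $p_*>2$ the same $r$ satisfies~\eqref{lambda} whenever $q<p_*+\frac{\gamma^2(p_*-2)}{2(1+\gamma)}$, so local boundedness persists slightly beyond~\eqref{gap}.
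\end{remark}

\section{Subcritical Case}\label{sec6}

\begin{proof}[Proof of Theorem~\ref{mainthm2}]
Since $q\le p_*\le2$, we have $m=2\le\frac{N(2-p)}{sp}<r$ and
\[
\lambda=\frac{(r-2)(N+sp)-N(r-p_*)}{sp}=r-\frac{N(2-p)}{sp}>0 .
\]
Apply Theorem~\ref{mainthm3} with $\sigma=\max\{1/2,2^{-sp}\}$.
\end{proof}

\begin{remark}\label{example}
The following example, which is not used in the proofs, justifies Remark~\ref{compare}(a). Take $a=0$, $p=q\in(1,2)$, $s=s'=\sigma=1/2$, $\Om=B_2$, $T=3$, $(x_0,t_0)=(0,2)$ and $R=1$. Choose $N$ so large that the unit sphere has area $\omega\le1/8$.

For $j\ge3$, let $g_j\in C_c^\infty(\RR^N;[0,1])$ equal $1$ on $B_j$, and let $U_j$ minimize $E$ in $g_j+W_0^{s,p}(\Om)$. Truncation shows that $0\le U_j\le1$, so each tail of $U_j$ is at most $(\omega/(sp))^{1/(p-1)}\le1/4$. From $E(U_j)\le E(g_j)$ we get
\[
\int_{B_2}\int_{B_3\setminus B_2}\frac{|U_j(x)-1|^p}{|x-y|^{N+sp}}\,dy\,dx\le\int_{B_2}\int_{\RR^N\setminus B_j}\frac{dy\,dx}{|x-y|^{N+sp}}\longrightarrow0\qquad(j\to\infty).
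\]
We may thus fix $j$ with $\esssup_{B_{1/2}}U_j\ge3/4$. For every $\beta>0$, the stationary function $u=\beta U_j$ is a variational solution with datum $\beta U_j$, and
\[
\esssup_{B_{1/2}}u-\cT_p-\cT_q\ge\beta/4 .
\]
If $p$ is supercritical and $q<\delta<2$, then $\tau<0$, so the last term of~\eqref{est1} stays bounded as $\beta\to\infty$ and~\eqref{est1} fails. For $\delta=2$ that term is undefined. If $p$ is subcritical, the integral term in~\eqref{est2} is of order $\beta^{r/\lambda}$ with $r>\lambda$. Without the maximum with $1$, estimate~\eqref{est2} would therefore fail as $\beta\to0$.
\end{remark}

\end{document}
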